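# Sharp Stability Threshold of High-order Multipole Solitons in Thermal Nonlinear Media

Claude

*Autonomous unpublished manuscript*

We determine analytically the linear stability of high-order multipole solitons in a uniform one-dimensional thermal medium. The energy flow $U$ and the sample width $L$ enter only through $UL^3$. We prove that spectrally stable multipoles exist with every number of peaks, and that as this number grows the stability domain converges to $UL^3<\pi^6/[2(\pi^2-8)]\approx257$. Above this value all multipoles of sufficiently high order are unstable, with a growth rate of at least a constant times $\sqrt{U/L}$, however large the power or the width.

A multipole soliton is a row of bright peaks of alternating phase. Neighboring peaks repel in a local Kerr medium, but a nonlocal response can hold them in a common waveguide. How many peaks can be held stably is a basic question. For a response of finite range, Xu, Kartashov and Torner found numerically that the answer is four [1].

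In thermal media such as lead glass [2], the response extends to the boundaries, so the answer may depend on the sample. Dong and Ye [3] computed the spectra in this case. They reported that tripoles and quadrupoles become completely stable beyond a critical width, and that states with five or more peaks are unstable at every power and width. Stable states with more peaks have been found numerically in modified media: with any number of peaks in layered samples [4], and with five at an index step [5]. Both works retain the limit of four for uniform samples.

The same equations are known as the Schrödinger–Newton system. Its ground state on the line is unique [6], and its excited states in three dimensions have been found unstable numerically [7,8]. Stable excited states are known rigorously for a quadratic response kernel [9]. We know of no proof of stability or instability for the multipoles of Ref. [3].

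This paper has two aims. The first is to prove that a uniform sample supports stable multipoles of every order, and to find the limiting power up to which they are stable. Stability at infinitesimal power is expected when the linear spectrum has no resonances, and Zezyulin *et al.* [10] treated resonant pairs of trapped modes by $2\times2$ reductions. We use that idea, but must control every resonance, at finite power and uniformly in the order. The second aim is to prove that high-order multipoles never regain stability at higher power. The instability begins as an analog of the Jeans instability of a self-gravitating field [11], and we follow it into the self-trapped regime. No numerical simulation is used.

We consider the model of Ref. [3],
$$iq_z=-\tfrac12q_{xx}-nq,\qquad n_{xx}=-|q|^2,\qquad q=n=0\ \text{ at }x=\pm L/2, \tag{1}$$
and solitons $q\propto\exp(ibz)$ with energy flow $U=\int|q|^2dx$. Map the sample onto $0\le x\le\pi$, and measure $z,q,n$ in units of $2L^2/\pi^2$, $\pi^2/(\sqrt2L^2)$ and $\pi^2/(2L^2)$. The real profile $w$ and the index $N$ vanish at both ends and satisfy
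$$w''+(N-\beta)w=0,\qquad N''=-w^2,\qquad \int_0^\pi w^2dx=\pi m,\qquad m=\frac{2UL^3}{\pi^4},\quad \beta=\frac{2bL^2}{\pi^2}. \tag{2}$$
A *$k$-pole* is a solution with $k-1$ interior zeros that is even or odd about the center. We take $w'(0)>0$.

Equations (2) imply $0\le N\le\pi^2m/4$ and $|N'|\le\pi m/2$. A $k$-pole exists for every $k$ and $m>0$. To see this, send a symmetric continuous $N$ with $0\le N\le\pi^2m/4$ to the index induced by the $k$th eigenfunction of $-\partial_x^2-N$, normalized as in Eqs. (2). This map is continuous and compact, so Schauder's theorem gives a fixed point. Our results hold for every $k$-pole, so uniqueness is not needed.

Adding $u\exp(-i\omega z)+v^*\exp(i\omega^*z)$ to $w$ and linearizing gives
$$(H-\omega)u=(H+\omega)v=w\nu,\qquad \nu''=-w(u+v),\qquad H=-\partial_x^2-N+\beta, \tag{3}$$
with $u=v=\nu=0$ at both ends. The spectrum is discrete and is invariant under $\omega\to-\omega$ and $\omega\to\omega^*$. We call a $k$-pole *stable* if every eigenvalue is real. Put
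$$m_*=\frac{\pi^2}{\pi^2-8}=5.278\ldots$$

**Theorem.** *For every $\varepsilon>0$ there are $c>0$ and $k_0$ such that:*

*(A) For all $k\ge1$, every $k$-pole with $m\le\min(m_*-\varepsilon,\,ck)$ is stable.*

*(B) For all $k\ge k_0$, every $k$-pole with $m\ge m_*+\varepsilon$ has an eigenvalue with $\operatorname{Im}\omega\ge c\sqrt m$.*

*Moreover, if $k\to\infty$ and $m\to m_\infty\in(m_*,\infty)$, there is an eigenvalue*
$$\omega=2k+i\sqrt{m_\infty/m_*-1}+o(1). \tag{4}$$

These results revise both conclusions of Ref. [3]. By (A), there is no maximal number of peaks. The new stable states have $b<0$, outside the range $b>0$ discussed there, because $b\ge0$ requires $\max N\ge k^2$ and hence $m\ge4k^2/\pi^2$. The same inequality and (B) prove that for $b\ge0$ the number of peaks *is* bounded, independently of power and width.

Also, $L$ is absent from Eqs. (2) and (3) once $m$ and $\beta$ are given. An instability interval $0<b<b_{cr}$ found at one width therefore persists at every width, with $b_{cr}\propto L^{-2}$, and no critical width exists. The tripole values in Ref. [3], $b_{cr}\approx0.7$ at $L=20$ and $0.15$ at $L=40$, roughly follow this law.

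We prove the theorem by considering sequences of $k$-poles, passing to subsequences freely. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds with constants that are uniform along the sequence.

We begin with *bounded power*. Let $m$ be bounded and $m/k\to0$, so that either $k\to\infty$, or $k$ is fixed and $m\to0$. Let $E_i,\varphi_i$ be the eigenvalues and normalized eigenfunctions of $-\partial_x^2-N$. Then $w=\sqrt{\pi m}\,\varphi_k$, and $H$ has eigenvalues $\Delta_i=E_i-E_k=i^2-k^2+O(m)$. Put $s_i=\sqrt{2/\pi}\sin ix$. By the standard Sturm–Liouville estimates [12], $\varphi_i-s_i$ and $(\varphi_i'-s_i')/i$ tend to zero uniformly when $m/i\to0$. In particular $w^2=m(1-\cos2kx)+o(m)$.

Let a bar denote the mean over the sample. If $k\to\infty$, then uniformly
$$N-\bar N=-mV+o(m),\qquad V=\frac{(x-\pi/2)^2}{2}-\frac{\pi^2}{24}=\sum_{n\ge1}\frac{\cos2nx}{2n^2}.$$
Since $\overline{V^2}=\pi^4/720$, in both cases $\operatorname{Var}N=\pi^4m^2/720+o(m)$.

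For a solution of $\varphi''+P\varphi=0$ with $P>0$, the Prüfer angle defined by $\tan\psi=\sqrt P\varphi/\varphi'$ obeys
$$\psi'=\sqrt P+\frac{P'}{4P}\sin2\psi. \tag{5}$$
Take $P=E_i+N$ with $m/i\to0$. Write $\sin2\psi=P^{-1/2}(\sin^2\psi)'+O(m/i^3)$ and integrate by parts, using $P''=-w^2$. This gives
$$i\pi=\int_0^\pi\sqrt P\,dx+\frac1{4i^3}\int_0^\pi w^2\sin^2ix\,dx+o(m/i^3).$$
Expanding the square root about $E_i+\bar N$, we obtain
$$E_i=i^2-\bar N-\frac m{4i^2}\Big[1+\frac{\delta_{ik}}2-\frac{\pi^4m}{720}+o(1)\Big]. \tag{6}$$

To describe the coupling, let $Tp=[\int_0^xwp]^\circ$, where the circle means that the mean is subtracted. Then $\|T\|\lesssim\sqrt m$, and $w\nu=T^*Tp$ with $p=u+v$. Put $f_i=T\varphi_i$. For $i\ne k$, the identity $\int_0^xw\varphi_i=(w'\varphi_i-w\varphi_i')/\Delta_i$ gives $\|f_i\|\lesssim\sqrt m/|i-k|$ in $L^2$. When $m/i\to0$ it also gives
$$f_i=\sqrt{\frac m\pi}\Big[\frac{\sin(i-k)x}{i-k}-\frac{\sin(i+k)x}{i+k}\Big]^\circ+o\Big(\frac{\sqrt m}{|i-k|}\Big). \tag{7}$$

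The low modes need a separate bound. Let $j^2+\sigma_j(m)$ be the Dirichlet eigenvalues of $-\partial_x^2+mV$. We claim that
$$-2<\sigma_j(m)<0\qquad(j\ge1,\quad 0<m\le5.28). \tag{8}$$
In this range $-2.18<mV<4.35$. In the basis $s_i$ we have $V_{jj}=-1/(4j^2)$, and $V_{ij}=(i-j)^{-2}-(i+j)^{-2}$ for distinct $i,j$ of equal parity.

For the upper bound, apply the min–max principle in each parity class. For $j=1,2$ the trial function $s_j$ suffices. For $j=3$, the form of $-\partial_x^2+mV-9$ is negative definite on the span of $s_1,s_3$, because $8m/36>(3m/16)^2$. For $j=4$, subtract $16$ and use $s_2$ and $s_4-ms_6/100$. The diagonal entries are at most $-12$ and $-m/64-0.0028m^2$, and the off-diagonal entry lies in $(0,2m/9)$. This form is also negative definite.

For $j\ge5$ put $P=j^2-mV$. The Liouville transformation $t=\int\sqrt P\,dx$ turns $\varphi''+P\varphi=0$ into an oscillator with squared frequency
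$$1-\frac{P''}{4P^2}+\frac{5P'^2}{16P^3}\ge1+\frac m{4P_{\max}^2}$$
on an interval of length $\pi(j^2-\operatorname{Var}\sqrt P)^{1/2}$. By Sturm comparison, $\sigma_j<0$ if $(4P_{\max}^2+m)\operatorname{Var}\sqrt P<mj^2$. Since $\operatorname{Var}\sqrt P\le m^2\overline{V^2}/(j+\sqrt{P_{\min}})^2$, it is enough that
$$\frac{\pi^4m}{720}(4P_{\max}^2+m)<j^2\big(j+\sqrt{P_{\min}}\big)^2 .$$
Here $P_{\max}\le1.0872j^2$ and $P_{\min}\ge0.826j^2$, so the left side is below $3.4j^4$ and the right side exceeds $3.6j^4$.

The lower bound in Eq. (8) is immediate for $m\le4.8$, where $mV>-2$. For $m\ge4.8$ and $j=1,2$, comparison with the harmonic oscillator on the line gives $\sigma_j\ge(2j-1)\sqrt{m/2}-j^2-2.18>-2$. For $j\ge3$, use Eq. (5) with $P=j^2-2-mV$. The angle advances by at most
$$\pi\sqrt{j^2-2}+\tfrac12\ln\frac{j^2+0.18}{j^2-6.35}.$$
The second term is below $\pi/j$, so the total is below $j\pi$. This proves Eq. (8).

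We can now locate the *threshold*. Fix $n\ge1$, and let $k\to\infty$ and $m\to m_\infty$. Equations (3) are a uniformly bounded perturbation of the eigenvalue problem for $\operatorname{diag}(H,-H)$. By Eq. (6), this operator has the two eigenvalues $\pm\Delta_{k\pm n}=2kn\pm n^2+o(1)$, and all its other eigenvalues are farther than $k$ from $2kn$. The perturbed and unperturbed Riesz projections for the circle $|\omega-2kn|=k/2$ therefore differ by $O(1/k)$. By Eq. (7), the two values of $\omega-2kn$ inside the circle converge to the eigenvalues of
$$\begin{pmatrix}n^2-K_n&-K_n\\K_n&K_n-n^2\end{pmatrix},\qquad K_n=\frac{m_\infty}{\pi n^2}\big\|[\sin nx]^\circ\big\|^2 .$$
Thus
$$(\omega-2kn)^2\to\begin{cases}n^4-m_\infty\big(1-8/(\pi n)^2\big),&n\text{ odd},\\ n^4-m_\infty,&n\text{ even}.\end{cases} \tag{9}$$
For $n=1$ the limit is $1-m_\infty/m_*$, which proves Eq. (4). If $m_\infty<m_*$, every limit in Eq. (9) is positive. The two eigenvalues then cannot be a conjugate pair, so they are real for large $k$.

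To prove (A) we must also exclude collisions between distant modes, such as the resonances $j^2+l^2=2k^2$, of which the first is $1+49=2\cdot25$. Suppose (A) fails. Then there is a sequence with $m\le m_*-\varepsilon$, $m/k\to0$, and nonreal eigenvalues with $\operatorname{Re}\omega\ge0$. We may take $u,v$ in one parity class and work within it. Equations (3) show that $\omega(\|u\|^2-\|v\|^2)$ is real, so we can normalize $\|u\|=\|v\|=1$. Since $\|(H-\omega)u\|\lesssim m$, there is an $l\ge k$ with
$$\omega=\Delta_l+O(m),\qquad u=c_l\varphi_l+O(m/k).$$

The case $l=k$ is impossible. Indeed, $\omega p=H(u-v)$ and $\omega(u-v)=Hp-2T^*Tp$, so $p\neq0$ and $p\perp w$. On $w^\perp$ we have $\|H^{-1}\|\lesssim1/k$. Projecting onto $w^\perp$ would give $k\|p\|\lesssim(m+m^2/k)\|p\|$, a contradiction.

Next we show that $Tp\to0$. This is clear if $m\to0$. If $k\to\infty$, Eq. (9) forces $n=l-k\to\infty$, so $Tu\to0$. On the modes with $|i-k|\le n/2$ we have $|\Delta_i+\omega|\gtrsim kn$, so this part of $v$ tends to zero. On the remaining modes $T$ has norm $O(n^{-1/2})$, by the bound on $\|f_i\|$. Hence $Tv\to0$ as well.

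It follows that $(H+\omega)v\to0$. Eigenvalues of $H$ of equal parity are separated by at least $8-\max N>1$, because $\max N=\pi^2m/8+o(1)$. Therefore $v=c_j\varphi_j+o(1)$ for a single $j<k$, with $j\equiv l\pmod 2$ and $\Delta_j+\Delta_l\to0$. Both $|c_j|$ and $|c_l|$ tend to one.

Off $\varphi_l$, the resolvent $(H-\omega)^{-1}$ is $O(1/k)$. Off $\varphi_j$, the resolvent $(H+\omega)^{-1}$ is $O(1/k)$ on the modes $i\ge k/2$ and is bounded on the others, for which $\sum_{i<k/2}\|f_i\|^2\lesssim m/k$. Consequently $Tp=c_lf_l+c_jf_j+O(m/k)\|Tp\|$. Insert this into $(\Delta_l-\omega)c_l=\langle f_l,Tp\rangle$ and $(\Delta_j+\omega)c_j=\langle f_j,Tp\rangle$, and eliminate $\omega$. The result is
$$\Delta_j+\Delta_l=(1+o(1))\big(\|f_j\|^2+\|f_l\|^2\big)+O(|\langle f_j,f_l\rangle|). \tag{10}$$

Note that $I=j^2+l^2-2k^2$ is an even integer. Suppose first that $j$ is fixed and $k\to\infty$. Then $l-k\asymp k$, so the right side of Eq. (10) is $O(m/k^2)$. The left side is $I+\sigma_j(m)+o(m)$. By Eq. (8) and $\sigma_j'(0)=-1/(4j^2)$, its modulus is at least a constant times $m$. This is a contradiction.

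In the remaining cases $m/j\to0$. Equation (6) then gives $I=0$. Since $\pi^4m_*/720<0.72$, it also gives
$$\Delta_j+\Delta_l\le\big(\tfrac34+o(1)\big)\,m/k^2 .$$
On the other hand, $I=0$ implies that $j,k,l$ have equal parity, that $l<\sqrt2k$, and that the four numbers $k\pm j$, $l\pm k$ are distinct. The sines in Eq. (7) then have zero mean and are mutually orthogonal. So the right side of Eq. (10) is at least
$$(1-o(1))\frac m{2(l-k)^2}\ge(2.9-o(1))\frac m{k^2}.$$
This contradiction proves (A).

We turn to *unbounded power*. In view of Eq. (4), statement (B) follows if every sequence with $k\to\infty$ and $m\to\infty$ has a subsequence with eigenvalues satisfying $|\operatorname{Im}\omega|\gtrsim\sqrt m$. We reduce Eqs. (3) to a fourth-order system, average over the peaks, and show that every possible limit is unstable.

Work on the left half of the sample, and introduce the accumulated power $\theta$ and the function $R$ by
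$$\theta=\frac1m\int_0^xw^2,\qquad R=a+\theta(\pi-\theta),\qquad a=\frac{2w'(0)^2}{m^2}.$$
At the center, $\theta=\pi/2$ and $R=R_c=a+\pi^2/4$. Set
$$x=\ell X,\qquad w=\Omega W,\qquad N-\beta=\frac{m\ell}4P,\qquad \Omega^2=\frac m\ell,\qquad h^2=\frac4{m\ell^3},$$
with $\ell$ chosen so that $P=R_c^2$ at the center. From now on a prime means $d/dX$ and a dot means $d/d\theta$. Equations (2) become
$$h^2W''+PW=0,\qquad \theta'=W^2,\qquad P'=2\dot R,\qquad h^2W'^2+PW^2=2R. \tag{11}$$
The last identity holds at the wall by the definition of $a$, and elsewhere by differentiation.

The parameter $\eta=h/R_c^2$ is at most $1/k$. Indeed, where $P>0$ the function $2R/P=W^2+h^2W'^2/P$ decreases toward the center, so $W^2\ge2/R_c$ at every peak. Comparison with a cosine of wave number $R_c/h$ shows that each peak contributes at least $\pi\eta$ to the total $\int W^2dX=\pi$.

In Eqs. (3) put $u+v=\Omega p$, $\omega(u-v)=\Omega m\ell s$ and $\omega^2=\Omega^2\mu$, and measure $\nu$ in units of $m\ell$. With $r=s+2W\nu$ they read
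$$-h^2p''-Pp=4r,\qquad -h^2s''-Ps=\mu h^2p,\qquad \nu''=-Wp. \tag{12}$$
Consider the two-dimensional space of solutions with $p=s=\nu=\nu'=0$ at the wall. They satisfy $Ws'-W's=\mu\nu'$. Define
$$\alpha=\frac{h^2W'p'+PWp}{2R},\qquad \tau=\frac{h^2W's'+PWs}{2R},\qquad d=\frac{h^2WW'}R,$$
$$y=\frac{h^2}2(W'p-Wp'),\qquad \chi=2\tau+4\nu,\qquad B=R\alpha+Wr+\dot R\nu',\qquad g=\nu'+\frac{W^2y}{2R}.$$
By Eqs. (11), $p=\alpha W+yW'/R$ and $s=\tau W-\mu h^2W'\nu'/(2R)$. Differentiating the definitions gives the exact system
$$\begin{aligned}
y'&=2Wr=W^2\chi-\mu d\,\nu', & \chi'&=4\nu'-\frac{\mu h^2W'^2}{R^2}y-\frac{\mu d}R\Big(B-\frac{y'}2\Big),\\
B'&=\mu\nu', & \Big(\frac gR\Big)'&=\frac{W^2}{R^2}\Big(y'-B-\frac{\dot RW^2y}R\Big),
\end{aligned} \tag{13}$$
which is closed by $\nu'=g-W^2y/(2R)$.

At the wall $y=g=0$, while $\chi$ and $B$ are nonzero multiples of $s'$ and $p'$. Suppose that a nontrivial solution also has $y=g=0$ at the center. Then $\nu'=0$ there, and $p,s$ obey the same Dirichlet or Neumann condition as $W$. Reflection produces an eigenfunction of Eqs. (3) with $\omega=\Omega\sqrt\mu$. It remains to find such a solution with nonreal $\sqrt\mu$.

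Where $P>0$, write $W=\sqrt{2R/P}\sin\psi$ and $hW'=\sqrt{2R}\cos\psi$. Then
$$\psi'=\frac{\sqrt P}h+\frac{P'}{4P}\sin2\psi,\qquad d=\frac{h\sin2\psi}{\sqrt P}.$$
We use the one-frequency averaging theorem [13]. Let $\xi_t=G(\xi,\psi)$ and $\psi_t=\eta^{-1}G_0(\xi)+G_1(\xi,\psi)$. Assume that near the averaged trajectory these functions are periodic in $\psi$ and bounded in $C^2$, and that $G_0$ is bounded away from zero. Then, over bounded times, $\xi$ stays within $O(\eta)$ of the solution of the $\psi$-averaged system.

Apply this first to $\xi=(\theta,P/R_c^2)$ with $t=X/R_c$, starting at the center. The averaged solution has $P=R^2$ and $dX=R\,d\theta$. The theorem applies up to the wall if $a$ is bounded away from zero, and on $\theta\ge\delta$ for every fixed $\delta>0$ otherwise. The half-width in $X$ is $\pi/(2\ell)$. Hence $\Omega\gtrsim\sqrt m$ when $a$ is bounded. When $a\to\infty$ we obtain $\ell a\to1$, so that
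$$\Omega^2\sim ma,\qquad \eta^2a\sim4/m\to0. \tag{14}$$

Now add the variables $(y,\chi,R_c^{1/2}B,R_c^{3/2}g)$ to $\xi$. For bounded $\mu$, Eqs. (13) have uniformly bounded coefficients in these variables, because $\eta R_c^{1/2}$ is bounded. The terms linear in $d$ are odd in $\psi$, and the term quadratic in $d$ is $O(\eta)$. The averages of $W^2$, $W^4$ and $h^2W'^2$ are $1/R$, $3/(2R^2)$ and $R$. With $e=Rg-y/(2R)$, the averaged system is
$$\dot y=\chi,\qquad \dot\chi=4e-\mu y,\qquad \dot B=\mu e,\qquad \dot e=\frac{\chi+2\dot Re}R-B. \tag{15}$$
There are three cases, according to the limit of $a$.

In the *first case*, $a\to\infty$. Put $\lambda=a^{-1/2}$, $e=\lambda\tilde e$ and $\mu=4+\lambda\zeta$, with $\zeta$ bounded. Up to an error $O(\lambda^2)$ in the solutions, Eqs. (15) give
$$\ddot y+4y=\lambda(4\tilde e-\zeta y),\qquad \ddot{\tilde e}+4\tilde e=-\lambda(4y+\zeta\tilde e).$$
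The solutions that vanish at the wall are $(y,\tilde e)=(c_1,c_2)\sin2\theta+O(\lambda)$. By variation of constants, their values at the center are
$$\frac{\pi\lambda}8\,(4c_2-\zeta c_1,\ -4c_1-\zeta c_2)+o(\lambda).$$
The same formula holds for the exact system, since $\eta=o(\lambda)$ by Eq. (14). The determinant of this map, divided by $(\pi\lambda/8)^2$, is analytic in $\zeta$ and converges locally uniformly to $\zeta^2+16$. Hurwitz's theorem gives eigenvalues with $\zeta\to\pm4i$. Thus $|\operatorname{Im}\omega|\sim\Omega\lambda\sim\sqrt m$.

For the other two cases we rewrite Eqs. (15). Let $\mu=\kappa^2\neq0$ and $f=(\dot e-B)/(2i\kappa)$. Differentiation gives
$$R\dot f-\dot Rf=\frac{i\kappa}2(y+2Re), \tag{16}$$
and then the equivalent system
$$\ddot e-\kappa^2e=2i\kappa\dot f,\qquad \ddot f-\kappa^2f=2i\kappa\dot e-\frac{2f}R. \tag{17}$$
The conditions at the center become $e=\dot f=0$. The functions $z_\pm=(e\pm f)\exp(\mp i\kappa\theta)$ satisfy
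$$\ddot z_\pm=-\frac{z_\pm-z_\mp\exp(\mp2i\kappa\theta)}R. \tag{18}$$

Without its oscillating term, Eq. (18) is $\ddot z+z/R=0$. Let $z_2$ be the solution with initial data $(0,1)$. For $a>0$, let $z_1$ be the solution with data $(1,\pi/a)$. For both, $R\dot z-\dot Rz$ is nonnegative initially and has derivative $z$. Hence both solutions and their derivatives are positive on $(0,\pi/2]$.

In the *second case*, $a$ tends to a positive limit, which we again call $a$. By Eq. (16), the wall conditions are $e=0$ and $a\dot f=\pi f$. They are satisfied by the two solutions with initial data $(z_\pm,\dot z_\pm)=\pm(1,\pi/a)$ and $(z_\pm,\dot z_\pm)=(0,1)$, labeled I and II. The limiting eigenvalues are the zeros of the entire function
$$D(\kappa)=\big(e_{\rm II}\dot f_{\rm I}-e_{\rm I}\dot f_{\rm II}\big)\big|_{\theta=\pi/2}. \tag{19}$$

Let $\kappa=2n+\zeta$, with $\zeta$ bounded and the integer $n\to\infty$. By Gronwall's inequality and the Riemann–Lebesgue lemma, the two solutions of Eq. (18) converge in $C^1$ to $z_\pm=\pm z_1$ and $z_\pm=z_2$. Since $z_1\dot z_2-z_2\dot z_1=1$, we obtain
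$$D(2n+\zeta)\to\sin^2(\pi\zeta/2)+(z_2\dot z_1)(\pi/2)$$
locally uniformly. The last term is positive, so the limit has nonreal zeros. By Hurwitz's theorem $D$ has a nonreal zero $\kappa_0$. Averaging and a second use of Hurwitz's theorem give exact eigenvalues with $\omega/\Omega\to\kappa_0$, so $|\operatorname{Im}\omega|\gtrsim\sqrt m$.

In the *third case*, $a\to0$. This includes the self-trapped beams and the transition in which the beam detaches from the walls. Averaging fails at the edge of the beam, and we must identify the boundary condition that the edge imposes. We shall prove that, along a subsequence, there is a real vector $(e_0,e_1)\ne0$ with the following property. Take solutions of Eqs. (13) that satisfy the wall conditions, whose center data converge, and whose $\mu$ converges to a nonzero limit. Then the limiting solution of Eqs. (17), with $a=0$, is $C^1$ on $[0,\pi/2]$ and satisfies
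$$f(0)=0,\qquad (e(0),\dot e(0))\in\mathbb C\,(e_0,e_1). \tag{20}$$
The vector $(e_0,e_1)$ does not depend on $\mu$.

We first show that Eq. (20) implies instability, whatever this vector is. When $f(0)=0$ we have $|f/R|\lesssim\sup_{[0,\theta]}|\dot f|$, so Eqs. (17) form a Volterra system with a bounded kernel. Its solutions are uniquely determined by $(e,\dot e,\dot f)(0)$, and are entire of exponential type in $\kappa$. Define $D$ by Eq. (19), with data $(0,0,1)$ for solution I and $(e_0,e_1,0)$ for solution II. The symmetry $(\kappa,f)\to(-\kappa,-f)$ makes $D$ even. At $\kappa=0$, solution I is $e=0$, $f=R/\pi$, so $D(0)=0$.

Let $\kappa\to+\infty$ along the real axis. Solution I has $z_\pm\to\pm z_2$. By adding a multiple of I to II, which leaves $D$ unchanged, we can give II the data $z_\pm=e_0$, $\dot z_\pm=e_1$. Then $\tilde z_\pm=z_\pm-e_0$ obeys
$$\dot{\tilde z}_\pm(\theta)=e_1-e_0\int_0^\theta\frac{1-\exp(\mp2i\kappa t)}{R(t)}dt-\int_0^\theta\frac{\tilde z_\pm-\tilde z_\mp\exp(\mp2i\kappa t)}{R(t)}dt .$$
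Put $\Gamma=e_1-(e_0/\pi)\ln\kappa$. The sum of the first two terms, divided by $\Gamma$, is uniformly bounded and tends to $1$ for every $\theta>0$. Thus $\tilde z_\pm/\Gamma$ is uniformly Lipschitz, and the Riemann–Lebesgue lemma identifies its limit as $z_2$, with convergence of the derivatives for $\theta>0$. Therefore
$$D(\kappa)/\Gamma\to(z_2\dot z_2)(\pi/2)>0. \tag{21}$$

So $D$ has only finitely many real zeros. It is not a polynomial, because it vanishes at the origin and either grows logarithmically or tends to a nonzero constant. As an entire function of $\mu$ it has order at most $1/2$, so by Hadamard's theorem it has infinitely many zeros. Hence it has a nonreal zero $\kappa_0$.

The center data of the exact solutions form a two-dimensional subspace of $\mathbb C^4$ that depends analytically on $\mu$. By Eq. (20), these subspaces converge, uniformly near $\kappa_0^2$, to the one spanned by I and II. Writing them as graphs over a fixed plane and applying Hurwitz's theorem gives exact eigenvalues with $\omega/\Omega\to\kappa_0$, as required.

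It remains to establish Eq. (20). We start with the *profile near the edge*. Put $\rho=h^{1/3}$. Let $X_1$ be the first maximum of $W$, and mark values there by the subscript 1. Averaging shows that $\theta_1\to0$, and so $R_1\to0$. Fix a small $\delta$ and let $\theta(X_\delta)=\delta$. On $[0,X_\delta]$ we have $P'\asymp1$.

Where $P>0$, we have $[\ln(\sqrt P/R)]'=(\dot R/P)\cos2\psi$. Integrating by parts from the center, and using the monotonicity of $\dot RP^{-3/2}$, gives $|\ln(\sqrt P/R)|\lesssim hP^{-3/2}$. Also, multiplying the equation for $W$ by $W$ gives
$$\int_0^{X_1}\big[h^2W'^2+2\dot R_1(X_1-X)W^2\big]dX\le P_1\int_0^{X_1}W^2dX .$$
The lowest Neumann eigenvalue of the Airy operator on a half-line is positive, so scaling yields $P_1\gtrsim\rho^2$. Consequently, on $[X_1,X_\delta]$,
$$\sqrt P\asymp R\gtrsim\rho,\quad W^2\lesssim\frac1R,\quad |d|\lesssim R^2,\quad \int_{X_1}^X\frac{dX}R\lesssim R,\quad \int_{X_1}^XR\,dX\lesssim R^3 . \tag{22}$$

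On $[0,X_1]$ the function $W$ is positive and increasing, apart from its zero at the wall. By Sturm comparison and $P'\asymp1$, the part where $P\ge-\rho^2$ has length $O(\rho^2)$. On the rest, Eqs. (11) give $W'/W\ge\rho^{-2}$. It follows that
$$\theta\le\ell_1W^2\ \text{ on }[0,X_1],\qquad \ell_1=C\rho^2 . \tag{23}$$
It also follows that either $X_1\lesssim\rho^2$, or $P(0)<0$ and $R_1\asymp\rho$.

We now bound the *perturbation near the edge*. On $[0,X_1]$ put $\tilde p=p/W$ and $\tilde r=r/W$, and define
$$\mathcal TF(X)=\int_X^{X_1}W^{-2}(t)\int_0^tW^2F\;dt .$$
Equations (12) give $\nu'=-\int_0^XW^2\tilde p$ and $\tilde r'=(\mu W^{-2}+2)\nu'$, while $\tilde r_1=\chi_1/2$. Hence
$$\tilde p=\tilde p_1+4h^{-2}\mathcal T\tilde r,\qquad |\tilde r-\chi_1/2|\le(|\mu|+2W_1^2)\,\mathcal T|\tilde p| . \tag{24}$$
Use the norm $\|F\|_\Phi=\sup|F|/\Phi$ with $\Phi=\exp[(X_1-X)/(2\ell_1)]$. Equation (23) and an integration by parts give $\int_0^XW^2\Phi\le2\theta\Phi$. Thus $\mathcal T$ has norm at most $4\ell_1^2$, however long the tail of the beam is.

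Let $\mathcal N$ be the supremum of $|y|/R+|\chi|+|B|+R|g|$ on $[X_1,X_\delta]$. There $|\nu'|\lesssim\mathcal N/R$. Since $\tilde p_1=\alpha_1$, the definition of $B$ gives $|\tilde p_1|\lesssim\mathcal N/R_1^2$. As $\rho^2/R_1\lesssim R_1\to0$, Eqs. (24) imply
$$\|\tilde p\|_\Phi\lesssim\frac{\mathcal N}{\rho^2},\qquad \|\tilde r-\chi_1/2\|_\Phi\lesssim\frac{\mathcal N\rho^2}{R_1},\qquad y_1=\theta_1\big[\chi_1+O(\mathcal NR_1)\big]. \tag{25}$$

On $[X_1,X_\delta]$, Eqs. (13) and (22) give $|\chi'|+|B'|\lesssim\mathcal N/R$ and $y'=W^2\chi+O(R\mathcal N)$. The data at $X_\delta$ are bounded, by averaging. Integrate $\chi$ and $B$ backward from $X_\delta$, then $y$ forward from $X_1$, and then $g/R$ backward from $X_\delta$. This gives $\mathcal N\le C_\delta+C\delta\mathcal N$, with $C$ independent of $\delta$. For small fixed $\delta$, therefore, $\mathcal N$ is bounded, and on $[X_1,X_\delta]$
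$$\chi=\chi_1+O(R),\quad B=B_1+O(R),\quad y=\chi_1\theta+O(R^2),\quad y'=\chi_1W^2+O(1). \tag{26}$$
On $[0,X_1]$, Eqs. (23) and (25) and $B'=\mu\nu'$ give $B=B_1+O(\theta_1)$.

The limiting solution thus has $y=O(\theta)$ and bounded $e$, with $\chi(0)=\lim\chi_1$ and $B(0)=\lim B_1$. Equation (16) gives $f=O(\theta\ln\theta)$ and $\dot f=O(\ln\theta)$. By Eqs. (17), $e$ and $f$ are then $C^1$ up to $\theta=0$. Since $\dot e=B+2i\kappa f$, the last of Eqs. (15) shows that
$$f(0)=0,\qquad \dot e(0)=B(0),\qquad 2\pi e(0)=-\chi(0).$$
To obtain Eq. (20), we need one real linear relation between $\chi(0)$ and $B(0)$ that is independent of $\mu$.

Suppose first that the wall is far from the first peak, $X_1>4\ell_1\ln(1/\rho)$, so that $\Phi(0)>\rho^{-2}$. Then $W$ is convex on $[0,\rho^2]$, and $h^2W'(0)^2=2a$ gives $\theta(\rho^2)\ge2a/3$. By Eq. (23), $\theta\le\theta_1\Phi^{-2}$, so $a\lesssim\rho\,\Phi(0)^{-2}$. At the wall,
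$$|B|=a|\tilde p|\lesssim\frac1{\rho\,\Phi(0)}\le\rho .$$
The required relation is therefore $B(0)=0$.

Suppose instead that $X_1\le4\ell_1\ln(1/\rho)$, and put $\Lambda=1+X_1/\rho^2$. Either $\Lambda$ is bounded, or $R_1\asymp\rho$ and $\Lambda\lesssim\ln(1/\rho)$. In both cases $\Lambda^7R_1\to0$. Repeat the derivation of Eqs. (25) with $\Lambda\ell_1$ in place of $\ell_1$. The weight is now bounded, so $\tilde r=\chi_1/2+O(\Lambda^4\rho^2/R_1)$ uniformly on $[0,X_1]$.

We also need a bound on $J=W^2/R$. At its maximum on $[0,X_1]$ we have $J'\ge0$, which by Eqs. (11) implies $\dot R^2h^2J^3\le8-4PJ$. Since $-P\lesssim\Lambda\rho^2$, this gives $J^2\lesssim\Lambda\rho^{-4}$, and so $\int_0^{X_1}J^2dX\lesssim\Lambda^2\rho^{-2}$.

Now integrate the equation for $g/R$ in Eqs. (13) from the wall, where $g=0$, to $X_\delta$. Use $y'=2W^2\tilde r$ before $X_1$, Eqs. (26) after $X_1$, and the identity $R-\theta\dot R=a+\theta^2$. We find
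$$Z\chi_1-YB_1=O(\Lambda^6/R_1)+O(\theta_1Y),\qquad Z=\int_0^{X_\delta}\frac{(a+\theta^2)W^4}{R^3}dX,\quad Y=\int_0^\delta\frac{d\theta}{R^2}. \tag{27}$$

The set where $\theta\le a$ has length at most $X_1+Ca^2\lesssim\Lambda R_1^2$. On it $R\asymp a$ and $\int W^2dX=a$. The Cauchy–Schwarz inequality therefore gives $Z\gtrsim1/(\Lambda R_1^2)$, so the error in Eq. (27) is $o(Z+Y)$. The positive numbers $Z$ and $Y$ depend only on the soliton. Along a subsequence $Z/(Z+Y)\to\gamma\in[0,1]$, and then
$$\gamma\,\chi(0)=(1-\gamma)B(0)$$
for every $\mu$. This proves Eq. (20) and completes the proof of (B).

In conclusion, a uniform thermal sample supports spectrally stable multipoles with any number of peaks. At high order the whole stability diagram reduces to one threshold, $UL^3=\pi^6/[2(\pi^2-8)]$. Above it, the growth rate in the original units is at least a constant times $\sqrt{U/L}$, and neither more power nor a wider sample restores stability. The results concern the linearized spectrum, and the constants $c$ and $k_0$ are not explicit. In particular, we have proved that the number of peaks in stable multipoles with $b\ge0$ is bounded, but the value four for this bound still rests on the computations of Ref. [3].
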